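\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{b}_\alpha^\rho}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Critical points and free infinite divisibility for Boolean stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arizmendi and Hasebe that identifies the freely infinitely divisible Boolean stable laws. For stability index $\alpha<1$, the negative of the Voiculescu transform is a local inverse of an explicit binomial. The law is freely infinitely divisible exactly when this binomial has no critical point in the upper half-plane, and the parameter range can be read off from its derivative. For $\alpha\geq1$, a critical point of the reciprocal Cauchy transform excludes every law except the Cauchy distribution. The only result used from free probability is the Bercovici--Voiculescu criterion.
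\end{abstract}

\section{Introduction}

Free and Boolean independence each come with a convolution of probability measures on the real line, and hence with their own stable and infinitely divisible laws. It is natural to ask which of the Boolean stable laws of Speicher and Woroudi \cite{SW} belong to the class $ID(\boxplus)$ of freely infinitely divisible measures. We write $\bs$ for the Boolean stable law with stability index $\alpha\in(0,2]$ and asymmetry coefficient $\rho\in[0,1]$ (see Section \ref{prel}). Arizmendi and Hasebe gave the complete answer.

\begin{theorem}[{\cite[Theorem 1.1]{AH14}}]\label{main}
We have $\bs\in ID(\boxplus)$ in the following cases, and in no others:

(1) $0<\alpha\leq\frac12$;

(2) $\frac12<\alpha\leq\frac23$ and $2-\frac1\alpha\leq\rho\leq\frac1\alpha-1$;

(3) $\alpha=1$ and $\rho=\frac12$.
\end{theorem}

The proof in \cite{AH14} continues the reciprocal Cauchy transform $F$ across the real axis and establishes its univalence in suitable sectors. The range $\alpha<1$ takes three arguments: one sector for (1), two sectors glued into a Riemann surface for (2), and a conformal map onto a slit sector for the converse. For $\alpha\geq1$, a boundary regularity theorem of Belinschi and Bercovici \cite{BB} is used.

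The same authors later extended (1) and (2) to scale mixtures \cite{AH16}. There they also gave a simpler proof of free infinite divisibility for positive and symmetric laws, by writing them as free multiplicative convolutions involving free Poisson and free stable laws. Arizmendi, Hasebe and Kitagawa \cite{AHK} constructed the $S$-transform of an arbitrary probability measure, and used it to extend convolution identities for stable laws to all $\rho$ and to study Boolean stable mixtures as compound free Poisson laws. That approach rests on the theory of free multiplicative convolution for unbounded measures.

The purpose of this note is to prove all of Theorem \ref{main} directly. For $\alpha<1$ we have $F(w)=w+e^{i\pi\alpha\rho}w^{1-\alpha}$, and we take the second summand $u=e^{i\pi\alpha\rho}w^{1-\alpha}$ as the variable. Then $F$ becomes
\[
P(u)=u+e^{-i\pi\alpha\rho/(1-\alpha)}\,u^{1/(1-\alpha)},
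\]
and we show that
\[
\bs\in ID(\boxplus)\quad\Longleftrightarrow\quad P'\text{ has no zero in the upper half-plane}.
\]
This covers (1), (2), their endpoints and the converse together. No injectivity has to be checked by hand, and the Voiculescu transform has the required sign by construction. The range $\alpha\geq1$ is settled by the chain rule.

Some of the ingredients have precedents. The case $\alpha=\frac12$, where $P$ is quadratic, was treated in \cite{AH13} by computing the Voiculescu transform. Inverses of binomials such as $u-u^p$ are classical in connection with the Fuss--Catalan numbers, and Liu and Pego \cite{LP} studied the associated generating functions as Pick functions. Describing in polar coordinates the region where a sum of two powers takes values in a half-plane follows Biane's treatment of free stable laws in the appendix to \cite{BP}. Our argument for $\alpha\geq1$ applies the standard fact that $F_\mu$ has an analytic left inverse on the upper half-plane when $\mu\in ID(\boxplus)$.

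Section \ref{prel} fixes the notation and states the two general results that we quote. Section \ref{proof} contains the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prel}

\subsection*{Boolean stable laws}

Let $\C^+$ be the open upper half-plane. Powers and logarithms on $\C^+\cup\R$ are always taken with argument in $[0,\pi]$. The reciprocal Cauchy transform of a probability measure $\mu$ on $\R$ is the analytic map
\[
F_\mu\colon\C^+\to\C^+,\qquad F_\mu(w)=\Big(\int_\R\frac{\mu(dx)}{w-x}\Big)^{-1}.
\]
In the parametrization of \cite{AH14}, the Boolean stable law $\bs$ is the probability measure with
\begin{equation}\label{defF}
F_{\bs}(w)=
\begin{cases}
w+e^{i\pi\alpha\rho}\,w^{1-\alpha}, & 0<\alpha<1,\\[2pt]
w+2\rho i-\frac{2(2\rho-1)}{\pi}\log w, & \alpha=1,\\[2pt]
w-e^{i\pi(\alpha-2)\rho}\,w^{1-\alpha}, & 1<\alpha\leq2.
\end{cases}
\end{equation}

\subsection*{Free infinite divisibility}

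For large $M$, the map $F_\mu$ has an analytic right inverse $F_\mu^{-1}$ on the truncated cone $\Gamma=\{z:\im z>\max(M,|\re z|)\}$, with $F_\mu^{-1}(z)\sim z$ at infinity. The Voiculescu transform of $\mu$ is $\phi_\mu(z)=F_\mu^{-1}(z)-z$, $z\in\Gamma$. The criterion of Bercovici and Voiculescu \cite[Theorem 5.10]{BV} states that $\mu\in ID(\boxplus)$ if and only if $-\phi_\mu$ extends to an analytic map $\C^+\to\C^+\cup\R$. We use it in the following form.

\begin{proposition}\label{BV}
A probability measure $\mu$ belongs to $ID(\boxplus)$ if and only if there is an analytic map $\psi\colon\C^+\to\C^+\cup\R$ such that
\begin{equation}\label{crit}
\psi(F_\mu(w))=F_\mu(w)-w,\qquad w\in\C^+.
\end{equation}
\end{proposition}

\begin{proof}
An analytic function $\psi$ on $\C^+$ equals $-\phi_\mu$ on $\Gamma$ exactly when \eqref{crit} holds on the open set $F_\mu^{-1}(\Gamma)$. By the identity theorem, this is equivalent to \eqref{crit} on $\C^+$.
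\end{proof}

\subsection*{Proper maps}

A continuous map is \emph{proper} if the preimage of every compact set is compact. A proper local homeomorphism between plane domains is a covering map, and a connected covering of a simply connected domain is a homeomorphism; see e.g.\ \cite[\S4]{Fo}. In particular, we have the following textbook fact.

\begin{proposition}\label{cover}
Let $\Omega\subset\C$ be a nonempty connected open set and let $f\colon\Omega\to\C^+$ be a proper analytic map whose derivative has no zero. Then $f$ is a bijection with analytic inverse.
\end{proposition}

\section{Free infinite divisibility of Boolean stable laws}\label{proof}

Throughout this section $F=F_{\bs}$. We begin with $0<\alpha<1$. Put
\[
p=\frac1{1-\alpha},\qquad q=p-1=\frac{\alpha}{1-\alpha},
\]
and define
\[
P(u)=u+e^{-i\pi q\rho}u^{p}\quad(u\in\C^+\cup\R),\qquad
\Omega=\{u\in\C^+:P(u)\in\C^+\}.
\]
For $w\in\C^+$, let $E(w)=F(w)-w=e^{i\pi\alpha\rho}w^{1-\alpha}$. This number has argument $\pi\alpha\rho+(1-\alpha)\arg w\in(0,\pi)$, so $E(w)\in\C^+$ and $E(w)^p=e^{i\pi q\rho}w$. Therefore
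\begin{equation}\label{factor}
P\circ E=F,\qquad\text{and hence}\qquad E(\C^+)\subset\Omega.
\end{equation}

\begin{lemma}\label{lem}
The open set $\Omega$ is connected and contains every zero of $P'$ in $\C^+$. There is no such zero if and only if
\begin{equation}\label{cond}
q\rho\leq1\quad\text{and}\quad q(1-\rho)\leq1.
\end{equation}
\end{lemma}

\begin{proof}
For $u=re^{i\theta}$ with $r\geq0$ and $0\leq\theta\leq\pi$, we have
\begin{equation}\label{polar}
\im P(u)=r\big[\sin\theta+r^q\sin\big(\theta+q(\theta-\pi\rho)\big)\big].
\end{equation}
For fixed $\theta\in(0,\pi)$, the bracket is monotone in $r$, and it is positive when $r^q<\sin\theta$. So any two points of $\Omega$ can be moved radially inwards, within $\Omega$, and then joined in $\Omega$ by an arc of a small circle centred at $0$. Thus $\Omega$ is connected.

The derivative $P'(u)=1+pr^qe^{iq(\theta-\pi\rho)}$ vanishes exactly when $r^q=1/p$ and $q(\theta-\pi\rho)$ is an odd multiple of $\pi$. At such a point $u\in\C^+$ we have
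\[
P(u)=u(1-1/p)=\alpha u\in\C^+,
\]
so $u\in\Omega$. Finally, as $\theta$ runs over $(0,\pi)$, the number $q(\theta-\pi\rho)$ runs over the interval $(-\pi q\rho,\pi q(1-\rho))$. This interval avoids the odd multiples of $\pi$ if and only if \eqref{cond} holds.
\end{proof}

\begin{proposition}\label{small}
Let $0<\alpha<1$. Then $\bs\in ID(\boxplus)$ if and only if \eqref{cond} holds.
\end{proposition}

\begin{proof}
Assume \eqref{cond}. By \eqref{polar}, for $r\geq0$,
\[
\im P(r)=-r^p\sin(\pi q\rho)\leq0,\qquad
\im P(-r)=-r^p\sin(\pi q(1-\rho))\leq0.
\]
Let $L\subset\C^+$ be compact. Since $P$ is continuous on $\C^+\cup\R$ and $|P(u)|\geq|u|^p-|u|$, the set $P^{-1}(L)$ is closed and bounded. By the inequalities above it contains no real point, so it is a compact subset of $\Omega$. Thus $P\colon\Omega\to\C^+$ is proper. By Lemma \ref{lem} and Proposition \ref{cover}, it has an analytic inverse $\psi\colon\C^+\to\Omega\subset\C^+$. Now \eqref{factor} gives $\psi\circ F=E$, which is \eqref{crit}. Hence $\bs\in ID(\boxplus)$.

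Conversely, let $\bs\in ID(\boxplus)$ and take $\psi$ from Proposition \ref{BV}. Then $\psi\circ P\circ E=\psi\circ F=E$. So $\psi(P(u))=u$ on the open set $E(\C^+)\subset\Omega$, and hence on all of $\Omega$, which is connected. By the chain rule $P'$ has no zero in $\Omega$. Lemma \ref{lem} shows that it has none in $\C^+$, and that \eqref{cond} holds.
\end{proof}

For the remaining indices, $F$ itself has a critical point unless the law is the Cauchy distribution.

\begin{proposition}\label{large}
Let $1\leq\alpha\leq2$. Then $\bs\in ID(\boxplus)$ if and only if $\alpha=1$ and $\rho=\frac12$.
\end{proposition}

\begin{proof}
If $\alpha=1$ and $\rho=\frac12$, then $F(w)=w+i$, and $\psi\equiv i$ satisfies \eqref{crit}. In the other cases, suppose that $\psi$ is as in Proposition \ref{BV}. Differentiating \eqref{crit} gives
\begin{equation}\label{chain}
\big(1-\psi'(F(w))\big)F'(w)=1,\qquad w\in\C^+.
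\end{equation}

If $\alpha>1$, then $F'(w)=1+(\alpha-1)e^{i\pi(\alpha-2)\rho}w^{-\alpha}$ vanishes at the point with modulus $(\alpha-1)^{1/\alpha}$ and argument $\frac{\pi}{\alpha}(1-(2-\alpha)\rho)\in(0,\pi)$. This contradicts \eqref{chain}.

If $\alpha=1$ and $\rho\neq\frac12$, then $F'(w)=1-\kappa/w$, where $\kappa=2(2\rho-1)/\pi\neq0$. As $w\to\kappa$ in $\C^+$, we have $F'(w)\to0$, while $F(w)$ converges to a point with imaginary part $2\rho-\kappa\arg\kappa=2\max(\rho,1-\rho)>0$. Hence $\psi'(F(w))$ stays bounded, which again contradicts \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\frac1q=\frac1\alpha-1$, condition \eqref{cond} reads $2-\frac1\alpha\leq\rho\leq\frac1\alpha-1$. It holds for every $\rho\in[0,1]$ when $\alpha\leq\frac12$, and for no $\rho$ when $\frac23<\alpha<1$. The theorem now follows from Propositions \ref{small} and \ref{large}.
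\end{proof}

In \cite{AH14}, cases (1) and (2) are further distinguished by the class $\mathcal{UI}$ of measures $\mu$ for which $F_\mu$ is univalent and $F_\mu^{-1}$ continues to a univalent function on $\C^+$. The proof above recovers this distinction as well.

\begin{corollary}
The law $\bs$ belongs to $\mathcal{UI}$ in case (1) of Theorem \ref{main}, and does not in case (2).
\end{corollary}

\begin{proof}
By \eqref{crit}, $F$ is univalent and $H(z)=z-\psi(z)$ is the continuation of $F^{-1}$ to $\C^+$. The map $P\colon\Omega\to\C^+$ is a bijection and $H(P(u))=e^{-i\pi q\rho}u^p$. So $H$ is univalent if and only if $u\mapsto u^p$ is injective on $\Omega$. In case (1) we have $p\leq2$, and this map is injective on all of $\C^+$. In case (2) we have $p>2$, and for small $r>0$ the two points $ire^{\pm i\pi/p}$ lie in $\Omega$ and have the same $p$-th power.
\end{proof}

\begin{thebibliography}{99}

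\bibitem{AH13} O.\ Arizmendi and T.\ Hasebe, Semigroups related to additive and multiplicative, free and Boolean convolutions, Studia Math.\ \textbf{215}, No.\ 2 (2013), 157--185.

\bibitem{AH14} O.\ Arizmendi and T.\ Hasebe, Classical and free infinite divisibility for Boolean stable laws, Proc.\ Amer.\ Math.\ Soc.\ \textbf{142}, No.\ 5 (2014), 1621--1632. arXiv:1205.1575

\bibitem{AH16} O.\ Arizmendi and T.\ Hasebe, Classical scale mixtures of Boolean stable laws, Trans.\ Amer.\ Math.\ Soc.\ \textbf{368}, No.\ 7 (2016), 4873--4905.

\bibitem{AHK} O.\ Arizmendi, T.\ Hasebe and Y.\ Kitagawa, Free multiplicative convolution with an arbitrary measure on the real line. arXiv:2503.14992

\bibitem{BB} S.T.\ Belinschi and H.\ Bercovici, Partially defined semigroups relative to multiplicative free convolution, Int.\ Math.\ Res.\ Notices, No.\ 2 (2005), 65--101.

\bibitem{BP} H.\ Bercovici and V.\ Pata, Stable laws and domains of attraction in free probability theory (with an appendix by P.\ Biane), Ann.\ of Math.\ (2) \textbf{149}, No.\ 3 (1999), 1023--1060.

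\bibitem{BV} H.\ Bercovici and D.\ Voiculescu, Free convolution of measures with unbounded support, Indiana Univ.\ Math.\ J.\ \textbf{42}, No.\ 3 (1993), 733--773.

\bibitem{Fo} O.\ Forster, \textit{Lectures on Riemann Surfaces}, Graduate Texts in Mathematics \textbf{81}, Springer, New York, 1981.

\bibitem{LP} J.-G.\ Liu and R.L.\ Pego, On generating functions of Hausdorff moment sequences, Trans.\ Amer.\ Math.\ Soc.\ \textbf{368} (2016), 8499--8518. arXiv:1401.8052

\bibitem{SW} R.\ Speicher and R.\ Woroudi, Boolean convolution, in Free Probability Theory, Ed.\ D.\ Voiculescu, Fields Inst.\ Commun.\ \textbf{12} (Amer.\ Math.\ Soc., 1997), 267--280.

\end{thebibliography}

\end{document}
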